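\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quesA}{Arithmetic Question}
\newtheorem*{quesG}{Geometric Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Galois realizations of direct products with the fewest ramified primes}
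\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $m(G)$ be the least number of primes, the infinite one included, that ramify in a Galois extension of $\Q$ with group $G$. Boston and Markin conjectured that $m(G)$ equals the rank of $G^{\ab}$ whenever $G$ is not perfect. Bary-Soroker and Schlank proposed studying this conjecture for direct powers, and for certain groups they proved it up to an error term. We prove it exactly for all large powers of every non-perfect group that has a regular realization over $\Q$ with rational branch points. We also solve the tame minimal ramification problem for every direct product of five or more symmetric groups, and we show that $m(S_n)\le 3$ and $m(A_n)\le 6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial finite group. We write $m(G)$ for the least number of primes of $\Q$, the infinite one included, that ramify in a Galois extension of $\Q$ with group $G$. We write $d(G)$ for the least number of generators of $G$. Class field theory gives a lower bound.

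\begin{prop}[\cite{BM}]\label{lower}
One has $m(G)\ge d(G^{\ab})$.
\end{prop}

Boston and Markin \cite{BM} conjectured that $m(G)=\max\{1,d(G^{\ab})\}$. The closely related \emph{tame minimal ramification problem} asks for a tamely ramified realization in which this number of finite primes ramify. Both problems have been solved for various solvable groups; see \cite{BM,KNS,Pl}.

Much less is known for nonsolvable groups. Since a solution for two groups does not give one for their product, Bary-Soroker and Schlank \cite{BS} proposed an asymptotic form of the problem. For $G$ not perfect, it asks whether
\begin{equation}\label{conj}
m(G^k)=k\,d(G^{\ab})
\end{equation}
as $k$ grows. Call $G$ \emph{rationally branched} if it is the Galois group of a regular extension of $\Q(t)$ whose branch points all lie in $\PP^1(\Q)$. For such a group, with $r$ branch points, they proved $m(G^k)\le (r-1)k+O(1)$. Assuming a rational rigid tuple and a condition on the quotients of $G$ and $[G,G]$, they obtained
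\begin{equation}\label{old1}
m(G^k)=k\,d(G^{\ab})+O(k/\log k).
\end{equation}
For symmetric groups they proved
\begin{equation}\label{old2}
m(S_n)\le 4,\qquad m(S_{n_1}\times\dots\times S_{n_k})\le k+4,
\end{equation}
with $3$ and $k+3$ finite primes respectively. These are the best unconditional bounds of their kind that we know. Schinzel's hypothesis implies $m(S_n)=1$; see \cite{Pl,BEF}.

Our main result settles the asymptotic problem for all non-perfect rationally branched groups.

\begin{thmA}
Let $G$ be a rationally branched finite group which is not perfect. Then $m(G^k)=k\,d(G^{\ab})$ for all sufficiently large $k$.
\end{thmA}

Thus the error term in \eqref{old1} vanishes for large $k$, and neither rigidity nor the condition on quotients is needed. The rigidity theorem \cite[Theorem 8.1.1]{Se} and Lemma \ref{monodromy} below supply examples.

\begin{corB}
Let $G$ be a symmetric group $S_n$ with $n\ge2$, or a non-perfect group with trivial center and a rigid tuple of rational conjugacy classes. Then the Boston--Markin conjecture holds for all sufficiently large powers of $G$.
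\end{corB}

For the tame problem we can treat symmetric groups of arbitrary degrees, as soon as there are five factors.

\begin{thmC}
Let $G=S_{n_1}\times\dots\times S_{n_k}$, with all $n_i\ge2$. If $k\ge5$, then $G$ has a tamely ramified realization over $\Q$ in which exactly $k$ finite primes ramify. If $k\le4$, it has one in which at most $k+1$ finite primes ramify. In particular $m(S_n)\le3$.
\end{thmC}

Alternating groups present a further difficulty, because realizations by trinomials may be forced to ramify at small primes \cite{PV}. We know of no earlier bound for all $m(A_n)$ that is independent of $n$.

\begin{thmD}
For every $n\ge5$, the group $A_n$ has a realization over $\Q$ in which at most five finite primes ramify. In particular $m(A_n)\le6$.
\end{thmD}

Part of our method resembles the way Bubboloni and Sonn \cite{BuS}, building on Kedlaya and Kondo, deal with ramified primes. They do not try to locate the prime factors of a discriminant. They control the exponents instead: a squarefree discriminant makes every inertia group generated by a transposition, and this is harmless for their problem. We also control exponents, with the opposite parity. If the factor of the discriminant that produces transpositions is a square, then its prime divisors do not ramify at all. More generally, any rational branch point can be made harmless by placing a perfect power there, as in the work of Darmon and Granville \cite{DG}.

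As in \cite{BS}, we take composita of translates of one extension and attach primes to the branch points. A quadratic extension of $\Q(t)$ has an even number of branch points, so attaching a prime to every branch point wastes one prime. The perfect power saves it. For Theorem A we then construct configurations of branch points with no further waste, and we absorb the primes of bad reduction into the quadratic subfields. The required primes come from a theorem of Tao and Ziegler \cite{TZ}. For Theorem C we use the circle method to find a cycle of primes in which a linear combination of each two neighbors is a square. A single equation of this sort has been applied to class groups of quadratic fields in \cite{BL,DMW}.

We do not prove the conjecture for a single $S_n$ or for perfect groups. Nor do we use anything about prime values of quadratic polynomials in one variable, on which see \cite{GMPP} for recent work. Our results leave two questions.

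\begin{quesA}
\emph{Is there an absolute constant $k_0$ such that $m(S_n^k)=k$ for all $n\ge2$ and $k\ge k_0$?}
\end{quesA}

By Theorem C, the value is $k$ or $k+1$ once $k\ge5$.

\begin{quesG}
\emph{Does \eqref{conj} hold for large $k$ if the branch points are not assumed to be rational?}
\end{quesG}

Section \ref{spec} collects facts about specialization, and Section \ref{powers} proves Theorem A. Theorem C occupies Sections \ref{cycles} and \ref{sym}, and Theorem D is proved in Section \ref{alt}.

\section{Specializations and their inertia groups}\label{spec}

\subsection{General facts}
Throughout, $\ell$ is a prime number and $v_\ell$ is its valuation. Let $E/\Q(t)$ be a finite Galois extension with group $G$. If $t_0\in\Q$ is not a branch point, we write $E_{t_0}$ for the residue field of $E$ above $t_0$. This field has Galois group $G$ for all $t_0$ outside a thin set, and a thin set contains $O(N)$ rational numbers of height at most $N$ \cite[\S\S3.3--3.4]{Se}.

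Two points $[a:b]$ and $[a':b']$ of $\PP^1(\Q)$, written with coprime integers, \emph{meet modulo $\ell$ with multiplicity} $v_\ell(ab'-a'b)$.

\begin{prop}[{\cite[Proposition 4.2]{Be}, \cite{Co}}]\label{beck}
Suppose that $E/\Q(t)$ is regular. There is a finite set of \emph{bad} primes such that any other prime $\ell$ is unramified in $E_{t_0}$ in each of these cases:
\begin{itemize}
\item[i)] $t_0$ meets no branch point modulo any prime above $\ell$;
\item[ii)] $t_0$ meets a rational branch point modulo $\ell$ with positive multiplicity divisible by $|G|$.
\end{itemize}
\end{prop}

The next two lemmas are standard.

\begin{lem}\label{frob}
Suppose that $E/\Q(t)$ is regular. There are a finite set $T$ of arbitrarily large primes and integers $t_\ell$, for $\ell\in T$, with the following properties. The integer $t_\ell$ meets no branch point modulo $\ell$, and $E_{t_0}$ has group $G$ whenever $t_0\equiv t_\ell\pmod\ell$ for all $\ell\in T$.
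\end{lem}

\begin{proof}
For large $\ell$, the reduction of $E$ is a regular $G$-extension of $\F_\ell(t)$. By the Weil bound, each conjugacy class of $G$ is the Frobenius class of some unramified point of $\F_\ell$. Use one prime for each class. The Galois group of $E_{t_0}$ then meets every class. It equals $G$, since the conjugates of a proper subgroup cannot cover $G$.
\end{proof}

For a Galois extension $E/F$ in characteristic zero, let $U(E)\le F^\times/F^{\times2}$ be the group of classes which become squares in $E$.

\begin{lem}\label{disjoint}
Let $E_i/F$, for $1\le i\le k$, be Galois with groups $G_i$, where each $G_i^{\ab}$ is a $2$-group. Suppose that the groups $U(E_i)$ are independent, and that no two $E_i$ share a Galois subextension with nonabelian simple group. Then $E_1\cdots E_k$ has group $\prod G_i$.
\end{lem}

\begin{proof}
By induction $E'=E_1\cdots E_{k-1}$ has group $\prod_{i<k}G_i$. If $E'\cap E_k\ne F$, this intersection contains a Galois subextension with simple group. If that group is abelian, the subextension is quadratic, which contradicts independence. Otherwise the surjection from $\prod_{i<k}G_i$ onto it factors through one $G_i$, which contradicts the second hypothesis.
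\end{proof}

\subsection{Inertia generated by a transposition}

\begin{lem}\label{monodromy}
Let $\phi\in\Q(X)$ have degree $n\ge2$, and suppose that it is not a proper power in $\overline\Q(X)$. Suppose that every nontrivial inertia group of $\phi(X)=u$ over a point $u\ne0,\infty$ is generated by a transposition. Then the splitting field is a regular $S_n$-extension of $\Q(u)$.
\end{lem}

\begin{proof}
These transpositions generate a normal subgroup of the geometric monodromy group, with $j$ orbits say. The orbits define a subextension of $\overline\Q(X)/\overline\Q(u)$ of degree $j$, unramified outside $0$ and $\infty$. It must be $\overline\Q(u^{1/j})$, so $j=1$. A transitive group generated by transpositions is symmetric.
\end{proof}

Let $n=a+b$ with $a,b$ positive and coprime, and put
\[
f_u=X^a(X-1)^b-u,\qquad \kappa=(-1)^ba^ab^b .
\]
Since $f_u'=X^{a-1}(X-1)^{b-1}(nX-a)$, we have
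\begin{equation}\label{disc}
\disc f_u=(-1)^{(n-1)(n-2)/2}\,u^{n-2}(n^nu-\kappa).
\end{equation}
Lemma \ref{monodromy} applies, and the branch points are among $0$, $\infty$ and $\kappa/n^n$. In particular $S_n$ is rationally branched.

\begin{lem}\label{local}
Let $u\in\Q_\ell$ with $u(n^nu-\kappa)\ne0$. The splitting field of $f_u$ over $\Q_\ell$ is unramified in each of these cases:
\begin{itemize}
\item[a)] $v_\ell(u)=0$ and $v_\ell(n^nu-\kappa)$ is even;
\item[b)] $\ell\nmid ab$ and $v_\ell(u)=abj$ for an integer $j>0$;
\item[c)] $\ell\nmid n$ and $v_\ell(u)=-nj$ for an integer $j>0$.
\end{itemize}
\end{lem}

\begin{proof}
a) We may assume that $\ell$ divides $n^nu-\kappa$. Then $\ell\nmid abn$, so $\ell$ is odd. Modulo $\ell$, the only multiple root of $f_u$ is $a/n$, and it is a double root. By Hensel's lemma the inertia group is trivial or generated by a transposition. It fixes $\sqrt{\disc f_u}$, because the discriminant has even valuation. Hence it is trivial.

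b) Let $u_0$ be the unit part of $u$. Substitute $X=\ell^{bj}Y$, respectively $X=1+\ell^{aj}Y$, and divide by $\ell^{abj}$. The reductions are the separable polynomials $\pm Y^a-u_0$ and $Y^b-u_0$. Hensel's lemma gives $a+b$ distinct roots in an unramified extension.

c) In the same way, $X=\ell^{-j}Y$ leads to the separable reduction $Y^n-u_0$.
\end{proof}

\section{Direct powers with the fewest ramified primes}\label{powers}

Let $G$ be as in Theorem A. Let $E/\Q(t)$ be a regular $G$-extension with branch set $B\subset\PP^1(\Q)$. In an abelian extension of $\Q(t)$, an inertia group over a rational point has order at most $2$, because $\Q$ contains only two roots of unity. The inertia groups generate $G$. Hence $G^{\ab}\cong C_2^d$, where $d=d(G^{\ab})\ge1$.

\subsection{Tight families}
For a nonempty finite set $C$, let $\cE(C)$ be the space of its subsets of even size, under symmetric difference. This is an $\F_2$-space of dimension $|C|-1$. Send each class in $U(E)$ to the set of points where it has odd order. Since $E$ is regular, this maps $U(E)$ isomorphically onto a subspace $V\subseteq\cE(B)$ of dimension $d$.

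Composing the cover with $g\in\mathrm{PGL}_2(\Q)$ gives a regular $G$-extension $gE$. Its branch set is $gB$ and its associated space is $gV$.

\begin{defn}
A finite set $\Gamma\subset\mathrm{PGL}_2(\Q)$, with \emph{support} $C=\bigcup_{g\in\Gamma}gB$, is a \emph{tight family} if
\begin{itemize}
\item[i)] $\cE(C)=\bigoplus_{g\in\Gamma}gV$;
\item[ii)] $|gB\cap g'B|\le2$ for all distinct $g,g'\in\Gamma$.
\end{itemize}
\end{defn}

Note that i) gives $|C|=d|\Gamma|+1$.

\begin{prop}\label{tight}
For every sufficiently large $R$ there is a tight family of size $R$.
\end{prop}

\begin{proof}
We may assume that $\infty\notin B$. Gaussian elimination gives a basis $F_1,\dots,F_d$ of $V$ and points $b_1,\dots,b_d\in B$ such that $b_i\in F_j$ if and only if $i=j$. Put $B_1=B\setminus\{b_2,\dots,b_d\}$. This set contains $F_1$, so we can fix $b_0\in B_1\setminus\{b_1\}$.

For $z\in\Q\setminus B$, consider
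\[
g(t)=\frac1\Delta\Big(\frac1{t-z}-\frac1{b_0-z}\Big).
\]
Here $\Delta$ is a generator, of either sign, of the additive group spanned by the values of the bracket on $B_1$. Thus $gB_1\subset\Z$.

Let an integer $N\ge1$ and a finite set $\Sigma\subset\Q/\Z$ be given. Pick distinct primes $\ell_2,\dots,\ell_d$ not dividing $N$. Take $z$ close to $b_1$ at the real place and at the primes dividing $N$, and close to $b_j$ at $\ell_j$. At each of these places the bracket is arbitrarily large at one point of $B$ and stays bounded at the others. So there are infinitely many $z$ with the following properties:
\begin{itemize}
\item[(1)] $gb_1$ is the largest or the smallest element of $gB_1$, as we choose by the sign of $\Delta$;
\item[(2)] $gb_1$ is prime to $N$, and the other elements of $gB_1$ are divisible by $N$;
\item[(3)] the classes of $gb_2,\dots,gb_d$ in $\Q/\Z$ are distinct, nonzero and outside $\Sigma$.
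\end{itemize}
Let $\Phi$ be the finite set of M\"obius maps that send some three points of $B$ into $B$. We always take $z$ to be fixed by no nontrivial element of $\Phi$.

We use this construction twice. First choose $z$ and $g$ with $N=1$, $\Sigma=\emptyset$ and $gb_1=\max gB_1$. Identify finite subsets of $\Z$ with elements of $\F_2[x^{\pm1}]$, and let $P$ correspond to $gF_1$. Since $P\ne0$, it divides $x^N+1$ for some $N\ge1$.

With this $N$, and with $\Sigma$ the set of classes of $gb_2,\dots,gb_d$, choose $z'\notin\Phi z$ and $g'$ such that $g'b_1=\min g'B_1$. Let $P'$ correspond to $g'F_1$. As $|F_1|$ is even, (2) gives $P'\equiv x^u+1\pmod{x^N+1}$, where $u=g'b_1$ is prime to $N$. Therefore
\begin{equation}\label{ideal}
x+1\in(P,P').
\end{equation}

By a \emph{translate} we mean a map $g+c$ or $g'+c$ with $c\in\Z$. Any two distinct translates $h,h'$ satisfy ii). Otherwise $h'^{-1}h$ would be a nontrivial element of $\Phi$ taking the pole of $h$ to the pole of $h'$, which our choices of $z$ and $z'$ exclude.

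By \eqref{ideal} there is an integer $w$ such that, for every $c\in\Z$, the set $\{c,c+1\}$ is a sum of sets $hF_1$ with $h$ a translate and $hB_1\subset[c-w,c+w]$. We take $w$ larger than the diameters of $gB_1$ and $g'B_1$.

Let $R\ge3w$, and let $W$ be the span of the sets $hF_1$ over all translates with $hB_1\subset[0,R]$. Then $W\supseteq\cE(\{w,\dots,R-w\})$. Suppose that $W\supseteq\cE(\{w,\dots,c-1\})$, where $R-w<c\le R$. The translate $h$ of $g$ with $hb_1=c$ has $hB_1\subset[w,c]$ and $c\in hF_1$. Hence $W\supseteq\cE(\{w,\dots,c\})$. In this way we reach $R$, and translates of $g'$ then add the points $w-1,\dots,0$. Thus $W=\cE(\{0,\dots,R\})$.

Let $\Gamma$ consist of $R$ of these translates for which the sets $hF_1$ form a basis of $W$. By (3), the points $hb_j$ with $h\in\Gamma$ and $j\ge2$ are distinct and are not integers. So the support $C$ has $R+1+(d-1)R$ points. For $j\ge2$, the point $hb_j$ lies in $hF_j$ and in none of the other sets $h'F_i$. Hence the $dR$ sets $hF_i$ are independent, and they form a basis of $\cE(C)$.
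\end{proof}

\subsection{The specialization}
We need the following special case of the asymptotic formula of Tao and Ziegler.

\begin{thm}[\cite{TZ}]\label{tz}
Let $e\ge2$ and let $C\subset\Z$ be finite. There are $N^{1+1/e-o(1)}$ pairs of positive integers $x\le N$, $y\le N^{1/e}$ such that $x-cy^e$ is prime for every $c\in C$.
\end{thm}

Their formula applies because the polynomials $-cy^e$ have distinct coefficients in degree $e$. There is no local obstruction, as the pair $(x,y)=(1,0)$ shows.

\begin{proof}[Proof of Theorem A]
Choose tight families $\Gamma$ and $\Gamma'$ of sizes $R$ and $R+1$. After composing each with a M\"obius map, we may assume that their supports lie in $\Z\cup\{\infty\}$ and contain $0$ and $\infty$. Let $C$ be the support of $\Gamma$. Let $S$ be a finite set of primes which contains $2$ and the bad primes of $gE$ for all $g\in\Gamma\cup\Gamma'$.

Every large $k$ can be written as
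\[
k=(|S|+2)R+iR+j(R+1),\qquad i,j\ge0 .
\]
For each $\alpha\in S\cup\{1,-1\}$, take a copy of $\Gamma$ composed with $t\mapsto a_\alpha t$. Here $a_\alpha$ is $\alpha$ times a power of $4$, chosen so that the supports of these copies meet only in $0$ and $\infty$. Add $i$ copies of $\Gamma$ and $j$ copies of $\Gamma'$, translated by integers so that each new support meets the others only in $\infty$.

We obtain regular $G$-extensions $E_1,\dots,E_k$. The only finite point shared by different copies is $0$, so the set $C^*\subset\Z$ of all finite branch points satisfies
\begin{equation}\label{count}
|C^*|=dk-|S|-1 .
\end{equation}
The affine maps that we used lie in $\mathrm{PGL}_2(\Z_\ell)$ for every $\ell\notin S$. Hence $S$ still serves as the set of bad primes of each of these extensions.

We claim that their compositum has group $G^k$ over $\Q(t)$. A subextension with nonabelian simple group has at least three branch points, so it cannot be shared by two of them. By Lemma \ref{disjoint}, it remains to prove that $U(E_1),\dots,U(E_k)$ are independent.

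By tightness, the groups $U(gE)$ for $g\in\Gamma$ are independent. Their product has a basis of the form $\kappa_c(t-c)$, with $c\in C\setminus\{\infty\}$ and $\kappa_c\in\Q^\times$. The same holds for each copy. For the copy indexed by $\alpha$, the basis is $\alpha\kappa_c(t-a_\alpha c)$.

Suppose that a product of distinct basis elements is a square. Each nonzero point of $C^*$ occurs in only one basis element, so only the elements $\alpha\kappa_0t$ can appear. Their number must be even, and the product of the corresponding $\alpha$ must be a square. Since $-1$ and the primes of $S$ are independent modulo squares, the product is empty. This proves the claim.

Apply Theorem \ref{tz} to $C^*$ with $e=|G|$. Note that $x$ is prime, since $0\in C^*$. Discard the pairs with $x\mid y$, of which there are at most $N$. The remaining pairs give $N^{1+1/e-o(1)}$ distinct numbers $t_0=x/y^e$ of height at most $N$. These cannot all lie in a given thin set. So for one of them, the specialization $K$ of the compositum has group $G^k$.

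Let $\ell\notin S$ be different from all the primes $x-cy^e$. If $\ell\nmid y$, then $t_0$ meets no branch point modulo $\ell$. If $\ell\mid y$, it meets $\infty$ with multiplicity $e\,v_\ell(y)$. In both cases $\ell$ is unramified in $K$, by Proposition \ref{beck}. By \eqref{count}, at most $|C^*|+|S|+1=dk$ primes ramify, the infinite one included. Proposition \ref{lower} gives equality.
\end{proof}

\section{Cycles of primes}\label{cycles}

Fix $k\ge5$ and positive integers $A_i,B_i$, with indices taken modulo $k$. Put
\[
L_i(x)=A_ix_i+B_ix_{i+1}.
\]

\begin{prop}\label{cycle}
Let $M$ be a positive integer divisible by every prime factor of $210\prod A_i$, and let $r_1,\dots,r_k$ be prime to $M$. Suppose that each $L_i(x)$ is a square in $\Z_\ell$ whenever $\ell\mid M$ and $x\equiv r\pmod M$. Then there are distinct, arbitrarily large primes $p_i\equiv r_i\pmod M$ such that every $L_i(p)$ is a perfect square.
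\end{prop}

We first prove two lemmas.

\begin{lem}\label{finite}
If $\ell\nmid210\prod A_i$, there are at least $((\ell-9)/2)^k$ points $x\in(\F_\ell^\times)^k$ at which every $L_i(x)$ is a nonzero square.
\end{lem}

\begin{proof}
Given $x_{i+1}$, at least $(\ell-3)/2$ nonzero values of $x_i$ make $L_i(x)$ a nonzero square. If $\ell$ divides some $B_j$, choose $x_j,x_{j-1},\dots$ in turn around the cycle.

Otherwise choose any $x_k\ne0$, and then $x_{k-1},\dots,x_2$ in turn. Avoid the one value of $x_2$ for which $L_1$ and $L_k$ are proportional as polynomials in $x_1$. With $\chi$ the quadratic character,
\[
\sum_{x_1\in\F_\ell}(1+\chi(L_1))(1+\chi(L_k))\ge\ell-1 .
\]
The two zeros contribute at most $4$, and $x_1=0$ contributes at most $4$. So at least $(\ell-9)/4$ nonzero values of $x_1$ are admissible. Multiplying the numbers of choices gives the bound.
\end{proof}

For a function $g$ on $\Z/H\Z$, put $\hat g(\xi)=\E_x\,g(x)e(-x\xi/H)$. Here $\E$ denotes an average and $e(\alpha)=e^{2\pi i\alpha}$. Put $\|\hat g\|_s^s=\sum_\xi|\hat g(\xi)|^s$.

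\begin{lem}\label{trace}
If $f_i,g_i$ are functions on $\Z/H\Z$ with $|f_i|\le1$, then
\[
\Big|\E_{x\in(\Z/H\Z)^k}\prod_if_i(x_i)\,g_i(L_i(x))\Big|\le\prod_i\sqrt{A_iB_i}\;\|\hat g_i\|_5 .
\]
\end{lem}

\begin{proof}
The average is the trace of $f_1T_1\cdots f_kT_k$, where $f_i$ acts by multiplication and $T_i\psi(x)=\E_y\,g_i(A_ix+B_iy)\psi(y)$. We have $T_i=R_{A_i}J_iR_{B_i}^*$, where $R_A\psi(x)=\psi(Ax)$ and $J_i\psi(x)=\E_y\,g_i(x+y)\psi(y)$. The operator $R_A$ has norm at most $\sqrt A$, and the singular values of $J_i$ are the numbers $|\hat g_i(\xi)|$. Apply H\"older's inequality for the Schatten $k$-norms, and use $\|\hat g_i\|_k\le\|\hat g_i\|_5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
Let $N$ be a large integer, and put
\[
\cL=\log N,\qquad Q=\lfloor\cL^{30k}\rfloor,\qquad H=(k+1)N\max_i(A_i+B_i).
\]
For $1\le i\le k$, let $p_i$ range over the primes in $(iN,(i+1)N]$ that are congruent to $r_i$ modulo $M$. Then $1\le L_i(p)\le H$. Put $\theta(j)=2\sqrt j$ if $j$ is a square, and $\theta(j)=0$ otherwise. We shall show that
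\[
\mathcal R=\sum_p\prod_i(\log p_i)\,\theta(L_i(p))
\]
is positive.

For a reduced fraction $a/q$ modulo $1$, let $\fg(a/q)=q^{-1}\sum_{y\bmod q}e(ay^2/q)$. Then $|\fg(a/q)|\le\sqrt{2/q}$. Define
\[
\theta_Q(j)=\sum_{q\le Q}\ \sum_{(a,q)=1}\fg(a/q)\,e(-aj/q).
\]

\emph{Step 1: replacing $\theta$ by $\theta_Q$.} We claim that, uniformly in $\alpha$,
\begin{equation}\label{sup}
\sum_{j\le H}(\theta(j)-\theta_Q(j))\,e(\alpha j)\ll H\cL Q^{-1/2}.
\end{equation}
Write $\alpha=a/q+\beta$, with $a/q$ reduced, $q\le H^{9/10}$ and $|\beta|\le q^{-1}H^{-9/10}$.

Suppose that $q\le Q$. We have $\sum_{j\le x}\theta(j)e(aj/q)=\fg(a/q)x+O(q\sqrt x)$. By partial summation, the sum involving $\theta$ is $\fg(a/q)\sum_{j\le H}e(\beta j)+O(QH^{3/5})$. The sum involving $\theta_Q$ has the same main term, and the other fractions contribute $O(Q^4)$.

Suppose that $q>Q$. Weyl's inequality and partial summation bound the sum involving $\theta$ by $O(H\cL Q^{-1/2})$. Every fraction with denominator at most $Q$ is at distance $\gg Q^{-1}H^{-9/10}$ from $\alpha$, so the sum involving $\theta_Q$ is $O(Q^3H^{9/10})$. This proves \eqref{sup}.

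Regard $\theta$ and $\theta_Q$ as functions on $\Z/H\Z=\{1,\dots,H\}$. If $r_2(j)$ counts representations of $j$ as a sum of two squares, then
\[
\|\hat\theta\|_4^4\ll H^{-1}\sum_{j\le2H}r_2(j)^2\ll\cL .
\]
The fraction $a/q$ contributes $O\big(q^{-1/2}(1+H\|\xi/H+a/q\|)^{-1}\big)$ to $\hat\theta_Q(\xi)$, where $\|\cdot\|$ is the distance to $\Z$. For each $\xi$, all fractions but the nearest contribute $O(Q^4/H)$ in total. Hence $\|\hat\theta_Q\|_4^4\ll\sum_{q\le Q}q^{-1}\ll\cL$.

Together with \eqref{sup}, these bounds give $\|\hat\theta-\hat\theta_Q\|_5\ll\cL Q^{-1/10}$. Replace the $k$ factors $\theta$ by $\theta_Q$ one at a time. By Lemma \ref{trace}, this changes $\mathcal R$ by
\[
O(N^k\cL^{2k}Q^{-1/10})=O(N^k/\cL).
\]

\emph{Step 2: the main term.} Put $W=M\cdot Q!$. Let $\lambda_i(x)=W/\varphi(W)$ if $x$ is prime to $W$ and $x\equiv r_i\pmod M$, and let $\lambda_i(x)=0$ otherwise. Note that $\lambda_i\ll\log Q$.

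Expand the factors $\theta_Q$. This gives at most $Q^{2k}$ terms, each a product of exponential sums over the $p_i$ at fractions whose denominators divide $W$ and are at most $Q^2$. The Siegel--Walfisz theorem evaluates these sums, and yields
\[
\mathcal R=N^k\mathfrak S+O(N^k/\cL),\qquad
\mathfrak S=\E_{x\in(\Z/W\Z)^k}\prod_i\lambda_i(x_i)\,\theta_Q(L_i(x)).
\]

\emph{Step 3: positivity.} Let $\rho(j)$ be the number of square roots of $j$ modulo $W$. Then $\rho(j)=\sum_{q\mid W}\sum_{(a,q)=1}\fg(a/q)e(-aj/q)$. On $\Z/W\Z$ we therefore have
\[
\|\hat\rho\|_5\ll1,\qquad\|\hat\theta_Q\|_5\ll1,\qquad\|\hat\rho-\hat\theta_Q\|_5\ll Q^{-1/10}.
\]
By Lemma \ref{trace}, replacing $\theta_Q$ by $\rho$ changes $\mathfrak S$ by $O(Q^{-1/10}\log^kQ)$.

The resulting average is a product of local factors, one for each $\ell\mid W$. By hypothesis, the factors with $\ell\mid M$ are bounded below by a positive constant. By Lemma \ref{finite} and Hensel's lemma, each other factor is at least $(1-9/\ell)^k$. Hence $\mathfrak S\gg(\log Q)^{-9k}$, and $\mathcal R>0$ for large $N$.
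\end{proof}

\section{Products of symmetric groups}\label{sym}

Bary-Soroker and Schlank obtain $m(S_n)\le 4$ by attaching a prime to each of the three branch points of $f_u$. We attach a square to the one whose inertia is a transposition.

For $n\ge2$, let $g$ be the even one and $h$ the odd one of the numbers $n$ and $n-1$. Take $(a,b)=(1,n-1)$ in the definition of $f_u$. Put
\begin{equation}\label{udef}
L=h^hx+g^gz^hx',\qquad
u=\begin{cases}-x/(z^hx')&\text{if $n$ is odd,}\\ z^hx'/x&\text{if $n$ is even.}\end{cases}
\end{equation}
Then $n^nu-\kappa$ equals $-L/(z^hx')$ for $n$ odd, and $L/x$ for $n$ even.

\begin{lem}\label{edge}
Let $z$ be a positive integer prime to $h$, and let $x,x'$ be primes such that $L$ is a square. Then the splitting field of $f_u$ is unramified at every finite prime other than $x$ and $x'$. Moreover $\disc f_u$ is $\pm x$ times a square.
\end{lem}

\begin{proof}
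Let $\ell\ne x,x'$. If $\ell\nmid z$, Lemma \ref{local} a) applies. If $\ell\mid z$, then $\ell\nmid h$; part c) applies for $n$ odd and part b) for $n$ even. The last statement follows from \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $k\ge5$. Define $g_i,h_i$ from $n_i$ as above. Define $L_i$ and $u_i$ by \eqref{udef}, with $(x,x',z)=(x_i,x_{i+1},z_i)$, where the $z_i$ are still to be chosen.

Let $S$ be the set of primes dividing $210\prod g_ih_i$. For each $i$, Lemma \ref{frob} gives a set $T_i$ of primes, and residues for $u_i$ which force the Galois group to be $S_{n_i}$. We take $S,T_1,\dots,T_k$ pairwise disjoint. For each $\ell$ in their union we choose $r_i\in\Z_\ell^\times$ and $z_i\in\Z_\ell$ such that every $L_i(r)$ is the square of a unit.

Let $\ell\in S$. If $\ell\nmid h_i$, take $r_i=h_i$ and $z_i=0$, so that $L_i(r)=h_i^{h_i+1}$. If $\ell\mid h_i$, take $r_i=1$ and $z_i=r_{i+1}$. Then $\ell$ is odd and $L_i(r)\equiv g_i^{g_i}r_{i+1}^{h_i+1}\pmod\ell$. All these exponents are even.

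Let $\ell\in T_i$. For $j\ne i$ take $r_j=h_j$ and $z_j=0$. For any unit $z_i$, there is a unit $r_i$ that gives $u_i$ its prescribed value. Then $L_i(r)=cz_i^{h_i}$, where $c$ does not depend on $z_i$. The number $c$ is a unit, because the prescribed value meets no branch point. Take $z_i=c$.

Let $M$ be $8$ times the product of all these primes $\ell$. Choose positive integers $r_i,z_i$ that agree with the local choices modulo $M$. Then $z_i$ is prime to $h_i$, and Proposition \ref{cycle} applies with $A_i=h_i^{h_i}$ and $B_i=g_i^{g_i}z_i^{h_i}$. It gives distinct primes $p_1,\dots,p_k$, which we take larger than all the $n_i$.

Let $K_i$ be the splitting field of $f_{u_i}$ at $x=p$. It has group $S_{n_i}$. By Lemma \ref{edge}, its only finite ramified primes are among $p_i,p_{i+1}$, and its quadratic subfield is $\Q(\sqrt{\pm p_i})$. Symmetric groups have no nonabelian simple quotients, so $K_1\cdots K_k$ has group $G$ by Lemma \ref{disjoint}. Its finite ramified primes are exactly $p_1,\dots,p_k$. They do not divide $|G|$, so the ramification is tame.

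If $k\le4$, add factors to make five, and keep $K_1\cdots K_k$. Its finite ramified primes are among $p_1,\dots,p_{k+1}$.
\end{proof}

\section{A uniform bound for $m(A_n)$}\label{alt}

Adding one parameter to the polynomials $f_u$ removes all forced ramification at finite primes.

\begin{prop}\label{family}
Let $n\ge5$. There are a regular $A_n$-extension $E/\Q(s)$ and a separable quadratic polynomial $q\in\Z[s]$, with $q(0)\ne0$, such that:
\begin{itemize}
\item[i)] every branch point is $0$, $\infty$ or a root of $q$;
\item[ii)] for every $\ell$ there is a nonempty open subset of $\Q_\ell$ whose rational points $s_0$ give fields $E_{s_0}$ unramified at $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Put $(g,\sigma)=(n-3,1)$ if $n$ is odd, and $(g,\sigma)=(n-2,-1)$ if $n$ is even. Thus $g$ is even, while $a=g+\sigma$ and $e=a+2$ are odd. For $\lambda\ne0,1$ put
\[
\phi(X)=X^g(X-1)^2(X-\lambda)^\sigma .
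\]
Let $P_{\lambda,u}$ be the numerator of $\phi-u$. It is monic of degree $n$ in $X$.

Apart from its zeros and poles, $\phi$ has two critical points. They are the roots of
\[
g(X-1)(X-\lambda)+2X(X-\lambda)+\sigma X(X-1).
\]
As $\lambda\to0$, one of them tends to $a/e$, and its critical value has a nonzero limit. The other is asymptotic to $g\lambda/a$, and its critical value tends to $0$. So the two critical values are distinct for all but finitely many $\lambda$, and we exclude the exceptions. By Lemma \ref{monodromy}, the splitting field $E$ of $P_{\lambda,u}$ is a regular $S_n$-extension of $\Q(u)$. The ramification indices show that
\[
\disc P_{\lambda,u}=u^gD(u),
\]
where $D$ is a separable quadratic polynomial and $D(0)\ne0$.

Over $\Q((u))$, the algebra defined by $P_{\lambda,u}$ is the product of those defined by
\begin{equation}\label{puiseux}
Y^g-(-\lambda)^{-\sigma}u\qquad\text{and}\qquad Y^2-(1-\lambda)^{-\sigma}u,
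\end{equation}
together with a factor of degree one if $n$ is odd. Comparing discriminants, we see that $D(0)$ is $\eta\lambda(1-\lambda)$ times a square, where $\eta=(-1)^{g/2}$. We take
\[
\lambda=\frac{\eta w^2}{1+\eta w^2},
\]
where $w$ is a high power of $g$. Then $D(0)$ is a square.

The fixed field of $A_n$ is the function field of the conic $Y^2=D(u)$. This conic has two rational points over $u=0$. Choose a coordinate $s$ on it that takes the values $0$ and $\infty$ at these points, and let $q$ vanish at the two points over $u=\infty$. An inertia group generated by a transposition meets $A_n$ trivially, so i) holds.

By Krasner's lemma, ii) will follow if we find, for each $\ell$, some $u\in\Q_\ell$ such that $P_{\lambda,u}$ has nonzero square discriminant and unramified splitting field.

Suppose that $\ell\nmid g$. Put $u=(-\lambda)^\sigma z^g$. By \eqref{puiseux}, the roots of $P_{\lambda,u}$ are power series in $z$ over $\Q(\mu_{2g})$. Being algebraic, they converge for small $z\in\Q_\ell$. The splitting field is then unramified. Moreover $D(u)$ is a square, since it is close to $D(0)$.

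Suppose that $\ell\mid g$. Here $\lambda$ is $\ell$-adically as small as we like, so by Krasner's lemma it suffices to find $u$ for $\lambda=0$. The polynomial $P_{0,u}$ is $f_u$ or $Xf_u$, where $f_u=X^a(X-1)^2-u$ has degree $e$. By \eqref{disc}, its discriminant is a square times
\[
\delta=\varepsilon(e^e-4a^a/u),\qquad \varepsilon=(-1)^{(e-1)/2}.
\]
Note that $\varepsilon e^e\equiv1\pmod4$. There are three cases.
\begin{itemize}
\item If $\ell$ is odd, then $\ell\nmid2a$. Take $u=-\varepsilon a\ell^{2a}$. Then $\ell^{2a}\delta\equiv4a^{a-1}\pmod\ell$, so $\delta$ is a square, and Lemma \ref{local} b) applies.
\item If $\ell=2$ and $\varepsilon e^e\equiv5\pmod8$, take $u=1$. Then $\delta\equiv1\pmod8$, and Lemma \ref{local} a) applies.
\item If $\ell=2$ and $\varepsilon e^e\equiv1\pmod8$, take $u=2^{-e}$. Then $\delta\equiv1\pmod8$, and Lemma \ref{local} c) applies.\qedhere
\end{itemize}
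\end{proof}

We shall use the weighted linear sieve \cite[Theorem 25.1]{FI} in the following form. Suppose that a sequence of positive integers satisfies the linear sieve conditions with level of distribution $D$, and that its members are at most $D^{2.7}$. Then, for large $D$, some member has at most three distinct prime factors.

\begin{proof}[Proof of Theorem D]
Take $E$ and $q$ from Proposition \ref{family}. Suppose first that $q$ is reducible. Then there are at most four branch points, all rational. For a regular extension with $r$ rational branch points, the main theorem of \cite{BS} gives a set of specializations, not thin, in which at most $r$ primes ramify apart from those that ramify in every specialization. By ii), four finite primes suffice in this case.

Now let $q$ be irreducible. Let $S$ contain $2$, $3$, the bad primes of $E$, and the primes dividing the discriminant or the outer coefficients of $q$. Enlarge $S$ by a set $T$ of new primes from Lemma \ref{frob}. By ii) there are an $S$-unit $c\in\Q^\times$, an integer $M$ whose prime factors are the primes of $S$, and an integer $b$ prime to $M$, with the following property. If $x_1\equiv b$ and $x_2\equiv1\pmod M$, then the specialization at $cx_1/x_2$ has group $A_n$ and is unramified at $S$.

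Let $F(x_1,x_2)$ be an integral form which is an $S$-unit times $x_2^2\,q(cx_1/x_2)$. Let $\cP_1$ and $\cP_2$ be the sets of primes in $(X,2X]$ congruent to $b$ and to $1$ modulo $M$. We sift the prime-to-$S$ parts of the numbers $|F(p_1,p_2)|$, for $p_i\in\cP_i$.

Let $j\le D=X^{9/10}$ be squarefree and prime to $M$. Then $j\mid F(p_1,p_2)$ if and only if $p_1\equiv\nu p_2\pmod j$ for a root $\nu$ of $F(\nu,1)$ modulo $j$. These roots are units. Their number $\rho(j)$ is multiplicative, and $\rho(\ell)=1+\chi(\ell)$ for a nonprincipal quadratic character $\chi$. So the density $\rho(j)/\varphi(j)$ satisfies the linear sieve condition.

For $\alpha$ prime to $j$, put
\[
\Delta_i(\alpha)=\#\{p\in\cP_i:p\equiv\alpha\ (\mathrm{mod}\ j)\}-\frac{|\cP_i|}{\varphi(j)},
\qquad V(j)=\sum_{i=1}^2\sum_\alpha\Delta_i(\alpha)^2 .
\]
The number of pairs with $j\mid F(p_1,p_2)$ is $|\cP_1||\cP_2|\rho(j)/\varphi(j)+r_j$, where
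\[
|r_j|=\Big|\sum_\nu\sum_\alpha\Delta_1(\nu\alpha)\Delta_2(\alpha)\Big|\le2^{\omega(j)}V(j)
\]
and $\omega(j)$ is the number of prime factors of $j$.

The Barban--Davenport--Halberstam theorem \cite[Chapter 17]{IK}, applied to the moduli $jM$, gives $\sum_{j\le D}V(j)\ll X^2(\log X)^{-A}$ for every $A$. Trivially $V(j)\ll X^2/\varphi(j)$. By the Cauchy--Schwarz inequality it follows that
\[
\sum_{j\le D}3^{\omega(j)}|r_j|\ll X^2(\log X)^{-A}
\]
for every $A$. Thus $D$ is a level of distribution, and the members of the sequence are $O(D^{20/9})$.

The weighted sieve gives a pair for which $F(p_1,p_2)$ has at most three prime factors outside $S$. By Proposition \ref{beck}, only these and $p_1,p_2$ can ramify, among finite primes, in the specialization at $cp_1/p_2$.
\end{proof}

If $F(p_1,p_2)$ could be taken to be a prime times an $S$-unit, this last argument would give three finite primes. Results of that kind are the subject of \cite{GS,AW}. We have not verified that they apply to our forms, which can be indefinite.

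\begin{thebibliography}{99}

\bibitem{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem{BEF} L. Bary-Soroker, A. Entin and A. Fehm, \emph{The minimal ramification problem for rational function fields over finite fields}, Int. Math. Res. Not. (2023), no. 21, 18199--18253.

\bibitem{BS} L. Bary-Soroker and T. M. Schlank, \emph{Sieves and the minimal ramification problem}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1602.03662.

\bibitem{Be} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. \textbf{419} (1991), 27--53.

\bibitem{BM} N. Boston and N. Markin, \emph{The fewest primes ramified in a $G$-extension of $\Q$}, Ann. Sci. Math. Qu\'ebec \textbf{33} (2009), 145--154.

\bibitem{BuS} D. Bubboloni and J. Sonn, \emph{Intersective $S_n$ polynomials with few irreducible factors}, arXiv:1507.08593.

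\bibitem{BL} D. Byeon and S. Lee, \emph{Divisibility of class numbers of imaginary quadratic fields whose discriminant has only two prime factors}, Proc. Japan Acad. Ser. A \textbf{84} (2008), 8--10.

\bibitem{Co} B. Conrad, \emph{Inertia groups and fibers}, J. Reine Angew. Math. \textbf{522} (2000), 1--26.

\bibitem{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{DMW} C. Dominguez, S. J. Miller and S. Wong, \emph{Quadratic fields with cyclic $2$-class groups}, arXiv:1211.2605.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem{GS} B. Green and M. Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.

\bibitem{GMPP} L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, \emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.

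\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KNS} H. Kisilevsky, D. Neftin and J. Sonn, \emph{On the minimal ramification problem for semiabelian groups}, Algebra Number Theory \textbf{4} (2010), 1077--1090.

\bibitem{Pl} B. Plans, \emph{On the minimal number of ramified primes in some solvable extensions of $\Q$}, Pacific J. Math. \textbf{215} (2004), 381--391.

\bibitem{PV} B. Plans and N. Vila, \emph{Trinomial extensions of $\Q$ with ramification conditions}, J. Number Theory \textbf{105} (2004), 387--400.

\bibitem{Se} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi \textbf{6} (2018), e1.

\end{thebibliography}

\end{document}
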